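\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\asc}{\mathsf{asc}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\mx}{\mathsf{max}}
\newcommand{\rmin}{\mathsf{rmin}}
\newcommand{\ealm}{\mathsf{ealm}}
\newcommand{\rpos}{\mathsf{rpos}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
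\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[A short proof of a septuple equidistribution]
{A short proof of the bi-symmetric septuple equidistribution on ascent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin and Schlosser proved that, on ascent sequences, the pairs of statistics
$(\mx,\ealm)$ and $(\rmin,\rpos)$ can be exchanged while the numbers of ascents,
repeated entries and zeros stay fixed. This note contains
\begin{itemize}
\item a short, self-contained proof of their theorem, built on a single
operation: subtracting one from every right-to-left minimum;
\item a refinement, with the same proof, in which two integer compositions are
exchanged.
\end{itemize}
The same operation also proves the analogous quintuple equidistribution on
inversion sequences that Jin and Schlosser conjectured.
\end{abstract}

\maketitle

\section{Introduction and main results}

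Ascent sequences go back to Bousquet-M\'elou, Claesson, Dukes and Kitaev
\cite{bcdk}, who used them to encode $({\bf 2+2})$-free posets and other objects
counted by the Fishburn numbers. Fu, Jin, Lin, Yan and Zhou \cite{fjlyz} studied
five Euler--Stirling statistics on these sequences and conjectured a bi-symmetry
among four of them. Jin and Schlosser \cite{js} derived that conjecture from a
symmetry of seven statistics. Our aim is a short proof of this symmetry. We begin
with the definitions.

\begin{definition}[Ascent sequence]
In a word $s=s_1\cdots s_n$ of non-negative integers, a position $j\ge2$ is an
\emph{ascent top} if $s_{j-1}<s_j$, and $\asc(s)$ is the number of ascent tops.
The word is an \emph{inversion sequence} if $s_j<j$ for all $j$. An inversion
sequence is an \emph{ascent sequence} if $s_j\le\asc(s_1\cdots s_{j-1})+1$ for all
$j\ge2$. We write $\I_n$ and $\A_n$ for the two sets of sequences of length $n$.
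\end{definition}

The numbers of repeated entries, zeros, maximal entries and right-to-left minima are
\begin{align*}
\rep(s)&:=n-|\{s_1,\dots,s_n\}|, & \zero(s)&:=|\{j:s_j=0\}|,\\
\mx(s)&:=|\{j:s_j=j-1\}|, & \rmin(s)&:=|\{j:s_j<s_k\text{ for all }k>j\}|.
\end{align*}

\begin{definition}[Tail, blocks, and the statistics $\ealm$ and $\rpos$]
An ascent sequence with $\mx(s)=p$ has the form $s=01\cdots(p-1)\,w$. We call $w$
the \emph{tail} of $s$, and we call $s$ \emph{trivial} if $w$ is empty. A non-empty
tail starts with an entry smaller than $p$, and this entry is $\ealm(s)$.

Cutting any word after each right-to-left minimum splits it into \emph{blocks}
$B_0,B_1,\dots$. They are characterized by two properties: the last entry of a
block is a minimum of that block, and it is smaller than all later entries. The
largest $i$ such that $B_i$ contains its minimum more than once is $\rpos(s)$.
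For trivial $s$ we put $\ealm(s)=\rpos(s)=0$.
\end{definition}

\begin{theorem}[Jin and Schlosser \cite{js}]\label{T:js}
There is a bijection $\Phi:\A_n\to\A_n$ such that for all $s\in\A_n$,
\[
(\asc,\rep,\zero,\mx,\ealm,\rmin,\rpos)s
=(\asc,\rep,\zero,\rmin,\rpos,\mx,\ealm)\Phi(s).
\]
\end{theorem}

It is convenient to pack the last five statistics into two compositions.

\begin{definition}[Profiles]
The \emph{left profile} of an ascent sequence $s$ is
$\alpha(s)=(\alpha_0,\dots,\alpha_{\mx(s)-1})$, where $\alpha_i-1$ counts the
entries $i$ in the tail that have no smaller entry of the tail to their left. The
\emph{right profile} is $\beta(s)=(\beta_0,\dots,\beta_{\rmin(s)-1})$, where
$\beta_i$ is the number of times that $B_i$ contains its minimum.

For example, $s=01232420\,|\,311\,|\,5$ has the tail $24203115$, and its profiles
are $\alpha(s)=(2,1,3,1)$ and $\beta(s)=(2,2,1)$.
\end{definition}

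For a composition $\gamma=(\gamma_0,\gamma_1,\dots)$, let $\ell(\gamma)$ be its
number of parts, and let $e(\gamma)$ be the largest $i$ with $\gamma_i>1$, or $0$
if there is none. Then
\[
(\zero,\mx,\ealm)=(\alpha_0,\ell(\alpha),e(\alpha)),\qquad
(\zero,\rmin,\rpos)=(\beta_0,\ell(\beta),e(\beta)).
\]
Hence Theorem~\ref{T:js} is contained in our main result.

\begin{theorem}\label{T:main}
There is an involution $\Phi:\A_n\to\A_n$ such that for all $s\in\A_n$,
\[
(\asc,\rep,\alpha,\beta)s=(\asc,\rep,\beta,\alpha)\Phi(s).
\]
\end{theorem}

We follow the plan of \cite{js}, which is to show that a decomposition at the left
end and a decomposition at the right end give the same recursion. The left
decomposition is essentially that of \cite{fjlyz}. The cut that we make at the
right end is suggested by the one in \cite{js}. The difficulty lies on the right,
where \cite{js} uses eight classes of sequences, four substitution and insertion
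rules, and a nested recursion.

Two steps replace that construction. First, a standard inclusion--exclusion over
missing values turns $\rep$ into a product of local weights. After that, we are
free to subtract one from every right-to-left minimum, and the recursion on the
right follows by counting one set of words in two ways. No result of
\cite{fjlyz,js} is assumed.

The method also gives the following statement, which is conjectured in the last
section of \cite{js}. Partial results are due to Jin \cite{jin}, and we know of no
earlier proof.

\begin{theorem}\label{T:inv}
The quintuples $(\asc,\rep,\zero,\mx,\rmin)$ and $(\asc,\rep,\zero,\rmin,\mx)$ have
the same distribution on $\I_n$.
\end{theorem}

Section~\ref{S:left} introduces the local weights and the left decomposition.
Section~\ref{S:low} contains the double count, and Section~\ref{S:proof} completes
the proof of Theorems~\ref{T:js} and~\ref{T:main}. Theorem~\ref{T:inv}, which is
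not needed for them, is proved in Section~\ref{S:final}.

\section{A decomposition of marked ascent sequences}\label{S:left}

We use two elementary facts. Below, $1^\mu$ stands for $\mu$ parts equal to $1$.
\begin{itemize}
\item[(F1)] Ascent sequences are the words with $s_j\le\asc(s_1\cdots s_j)$ for all
$j$. Indeed, at an ascent top this is the defining inequality, and at any other
position $j\ge2$ both inequalities follow inductively from $s_j\le s_{j-1}$.
\item[(F2)] Let $s$ be non-trivial and let $\mu$ be the minimum of its tail, so that
$\mu<\mx(s)$. The first $\mu$ blocks are the single entries $0,\dots,\mu-1$, and
$B_\mu$ runs from the first $\mu$ to the last. Both profiles begin with
$(1^\mu,g)$, where $g\ge2$ is the number of entries $\mu$ in $s$.
\end{itemize}

\begin{definition}[Marked ascent sequence]
A \emph{marked ascent sequence} is a non-empty word $s$ of non-negative integers in
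which every ascent top is marked \emph{open} or \emph{closed}, and which satisfies
\[
s_j\le h_j:=\text{the number of open positions among }1,\dots,j
\]
for all $j$. Its \emph{weight} $\wt(s)$ has a factor $b$ for each open position, a
factor $c$ for each closed position, and a factor $a$ for each other position
$j\ge2$. The set of all marked ascent sequences is denoted by $\M$.
\end{definition}

By (F1), the underlying word is an ascent sequence, so it has a tail and two
profiles. All ascent tops before the tail are necessarily open. Using formal
symbols $[\gamma,\eta]$ for pairs of compositions, put
\[
F:=\sum_{s\in\M}\wt(s)\,[\alpha(s),\beta(s)],\qquad
F^*:=\sum_{s\in\M}\wt(s)\,[\beta(s),\alpha(s)].
\]
The trivial sequences contribute $I:=\sum_{p\ge1}b^{p-1}[1^p,1^p]$ to both series.
The next lemma reduces Theorem~\ref{T:main} to the identity $F=F^*$.

\begin{lemma}\label{L:mark}
For $a=tx$, $b=tu$ and $c=tu(x-1)$, we have
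\[
F=\sum_{n\ge1}\sum_{s\in\A_n}t^{n-1}u^{\asc(s)}x^{\rep(s)}\,[\alpha(s),\beta(s)].
\]
\end{lemma}

\begin{proof}
Let $s\in\A_n$, and let $K$ be the set of values in $\{1,\dots,\asc(s)\}$ that are
missing from $s$. Then $\rep(s)=n-1-\asc(s)+|K|$, and expanding
$x^{|K|}=(1+(x-1))^{|K|}$ gives
\[
t^{n-1}u^{\asc(s)}x^{\rep(s)}
=\sum_{C\subseteq K}a^{n-1-\asc(s)}\,b^{\asc(s)-|C|}\,c^{|C|}.
\]
Given $C$, mark the $k$-th ascent top closed if $k\in C$ and open otherwise. Then
replace every entry $k$ by $|\{1,\dots,k\}\setminus C|$. This relabelling is the
increasing bijection from the non-negative integers outside $C$ onto all
non-negative integers, and it turns the inequalities in (F1) into $s_j\le h_j$.
Since $C$ can be read off from the marks, the pairs $(s,C)$ correspond bijectively
to the members of $\M$. The relative order of the entries is unchanged and the
values $0,\dots,\mx(s)-1$ are fixed, so both profiles are preserved.
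\end{proof}

\begin{example}
Write closed positions with a bar. The sequence $01013$ has $K=\{2\}$. It gives the
marked sequences $01013$ and $010\bar12$, of total weight $ab^3+ab^2c=t^4u^3x^2$.
\end{example}

The recursion involves two operations on compositions. The first is
\[
\gamma^{i,l}:=(\gamma_0,\dots,\gamma_{i-1},\gamma_i+1,1,\dots,1)
\qquad\text{with $l$ parts in all.}
\]
For the second, put $\theta_i(1^p):=(1^i,2)$. Any other composition can be written
as $\eta=(1^\mu,g,\eta')$ with $g\ge2$ and $\eta'$ possibly empty, and we put
\[
\theta_i\eta:=
\begin{cases}
\eta&\text{if }i>\mu,\\
(1^\mu,g+1,\eta')&\text{if }i=\mu,\\
(1^i,2,g-1,\eta')&\text{if }i<\mu.
\end{cases}
\]
Define a linear operator $\cL$ by the following formula, in which $l=\ell(\gamma)$:
\begin{equation}\label{E:L}
\cL[\gamma,\eta]:=\sum_{e(\gamma)\le i<l}a\,[\gamma^{i,l},\theta_i\eta]
+\sum_{0\le i<e(\gamma)}
\Bigl(c\,[\gamma^{i,l},\theta_i\eta]+[\gamma^{i,l-1},\theta_i\eta]\Bigr).
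\end{equation}
It may be applied termwise to $F$ and $F^*$, which have finitely many terms of each
degree in $a,b,c$.

\begin{proposition}\label{P:left}
We have $F=I+\cL F$.
\end{proposition}

\begin{proof}
Let $s=01\cdots(p-1)\,w\in\M$ have tail $w$, and let $0\le i<p$. We form sequences
with tail $iw$ in three ways:
\begin{enumerate}
\item if $i\ge\ealm(s)$, insert $i$ in front of $w$;
\item if $i<\ealm(s)$, insert $i$ in front of $w$, and mark the new ascent top closed;
\item if $i<\ealm(s)$, replace the last maximal entry by $i$, and mark the new
ascent top open.
\end{enumerate}
The bounds $h_j$ along $w$ do not change, so the results lie in $\M$. The weight is
multiplied by $a$, $c$ and $1$, respectively. Every non-trivial member of $\M$
arises exactly once: from (2) if the second position of its tail is closed, from
(3) if that position is open, and from (1) otherwise.

The left profile counts the new entry $i$ and those previously counted entries of
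$w$ that are at most $i$. So it becomes $\alpha(s)^{i,p}$ in (1) and (2), and
$\alpha(s)^{i,p-1}$ in (3).

The right profile becomes $\theta_i\beta(s)$. To see this, suppose first that $w$
has minimum $\mu\le i$. By (F2), the change then takes place inside $B_\mu$. This
block gains an entry $\mu$ exactly when $i=\mu$, and it loses none, since the entry
removed in (3) exceeds $i$. Otherwise $w$ is empty or has minimum $\mu>i$. The new
blocks are then the single entries $0,\dots,i-1$, a block from the first $i$ to the
second, and the blocks of $w$. If $w$ is non-empty, these last blocks contribute
the parts $\beta_\mu-1,\beta_{\mu+1},\dots$. All this agrees with \eqref{E:L}.
\end{proof}

\section{A bijection on suffixes}\label{S:low}

In this section we study the words that can follow a given prefix. They are marked
relatives of the $p$-ascent sequences of Kitaev and Remmel \cite{kr}. Fix an
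integer $N\ge0$.

\begin{definition}[$N$-words]
An \emph{$N$-word} is a possibly empty word $v$ of non-negative integers whose
ascent tops are marked open or closed, and which satisfies $v_j\le N+h_j$ for all
$j$. Here the first position also counts as an ascent top. The numbers $h_j$ and
the weight are defined as before. An entry is \emph{tight} if $v_j=N+h_j$. The word
is \emph{simple} if each block contains its minimum only once.
\end{definition}

We need four sets of $N$-words:
\begin{align*}
\cW&:=\{v: v\text{ is simple}\},\\
\cT&:=\{v: v\text{ does not contain }0\},\\
\cS&:=\cW\cap\cT,\\
\cU&:=\{v\in\cW: v\text{ contains $0$ but does not start with }0\}.
\end{align*}
Let $W,T,S,U$ be the sums of $\wt(v)z^{\rmin(v)}$ over these sets.

For $y\in\cT$, let $\delta(y)$ be obtained by subtracting one from the last entry of
every block and keeping the marks. For $\varepsilon\in\{0,1\}$ and $d\ge0$, let
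$\langle y,\varepsilon,d\rangle$ be $\delta(y)$ followed by $\varepsilon$ closed
tight entries and then by $d$ open tight entries.

\begin{example}
For $N=1$ and $y=211\,|\,32$, with both ascent tops open, we get
$\delta(y)=210\,|\,31$ and $\langle y,1,1\rangle=210\,|\,31\,|\,\bar3\,|\,4$.
\end{example}

\begin{lemma}\label{L:low}
The map $(y,\varepsilon,d)\mapsto\langle y,\varepsilon,d\rangle$ is a bijection onto
$\cW$. The word $\langle y,\varepsilon,d\rangle$ has weight
$\wt(y)c^\varepsilon b^d$ and has $\rmin(y)+\varepsilon+d$ blocks.
\end{lemma}

\begin{proof}
After the last entries of the blocks are lowered, each of them is the only minimum
of its block and is still smaller than all later entries. Conversely, after the
last entries of the blocks of a simple word are raised by one, each of them is still
a minimum of its block and smaller than all later entries. So in both directions
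the blocks stay in place.

The ascent tops stay in place too. The first position of a block is always an
ascent top, the last position of a block of length at least two never is, and the
comparison at any other position involves no changed entry. Thus $\delta$ is a
weight-preserving bijection from $\cT$ onto the set of simple $N$-words in which no
block ends in a tight entry.

Suppose that, in a simple $N$-word, a block other than the last ends in a tight
entry $k$. All later entries exceed $k$, while the bound grows by at most one at
each step. So the next entry is $k+1$, and it is open and tight. It is a minimum of
its block, so by simplicity it is the whole block. Repeating this, we see that the
word ends in a tight entry. Hence $\delta(\cT)$ is the set of simple $N$-words that
do not end in a tight entry.

Finally, a tight entry is at least as large as all earlier entries. If it ends a
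simple word, it is therefore a block by itself, and so it is marked. An open tight
entry can be appended to any simple word as a new block. A closed one can be so
appended exactly when the word does not already end in a tight entry. Removing the
tight entries from the end of a word in $\cW$ therefore determines $d$,
$\varepsilon$ and $\delta(y)$ uniquely.
\end{proof}

\begin{lemma}\label{L:count}
We have $(1-bz)W=(1+cz)T$ and $U=(1+cz)(T-S)$.
\end{lemma}

\begin{proof}
The first identity restates Lemma~\ref{L:low}. For the second, count $\cW$ from the
other end. A word of $\cW$ outside $\cS\cup\cU$ starts with $0$, and by simplicity
it has no other $0$. If this entry is closed, deleting it leaves an arbitrary word
of $\cS$. If it is open, deleting it and subtracting one from all other entries
leaves an arbitrary word of $\cW$. Hence
\[
W=S+U+czS+bzW,
\]
and so $U+(1+cz)S=(1-bz)W=(1+cz)T$.
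\end{proof}

\section{Proof of Theorems \ref{T:js} and \ref{T:main}}\label{S:proof}

We now show that the recursion of Proposition~\ref{P:left} also holds with the two
profiles exchanged.

\begin{proposition}\label{P:right}
We have $F^*=I+\cL F^*$.
\end{proposition}

\begin{proof}
Let $\pi\in\M$ have $i+1$ blocks, last entry $r$ and $h$ open positions. We use the
sets of Section~\ref{S:low} with $N=h-r$. Write $\pi*v$ for $\pi$ followed by the
word $v$ with $r$ added to each entry of $v$, and put
$\gamma(m):=\beta(\pi)^{i,i+m}$. We assign every term of $\cL F^*$ and of $F^*-I$ to
a prefix $\pi$, and then compare the two sums for each $\pi$.

The terms of $\cL F^*$ come from pairs $(s,i)$ with $s\in\M$ and $0\le i<\rmin(s)$.
Cutting $s$ after $B_i$ identifies these pairs with the factorizations $s=\pi*v$,
where $v\in\cT$. We have $i\ge\rpos(s)$ exactly when $v\in\cS$. By \eqref{E:L}, the
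terms assigned to $\pi$ add up to $\wt(\pi)$ times
\begin{multline}\label{E:A}
\sum_{v\in\cS}a\,\wt(v)\,[\gamma(\rmin(v)+1),\,\theta_i\alpha(\pi*v)]\\
+\sum_{v\in\cT\setminus\cS}\;\sum_{\varepsilon\in\{0,1\}}
c^\varepsilon\wt(v)\,[\gamma(\rmin(v)+\varepsilon),\,\theta_i\alpha(\pi*v)].
\end{multline}

The terms of $F^*-I$ come from the non-trivial $s\in\M$. By (F2), the block $B_i$
with $i=\rpos(s)$ contains its minimum at least twice. Cut $s$ after the
second-to-last occurrence of this minimum. This identifies the non-trivial
sequences with the factorizations $\pi*0v$, where $v\in\cS$ and the $0$ is
unmarked, and $\pi*v$, where $v\in\cU$. In both cases the first block of the suffix
merges with the last block of $\pi$. So the terms assigned to $\pi$ add up to
$\wt(\pi)$ times
\begin{equation}\label{E:B}
\sum_{v\in\cS}a\,\wt(v)\,[\gamma(\rmin(v)+1),\,\alpha(\pi*0v)]
+\sum_{v\in\cU}\wt(v)\,[\gamma(\rmin(v)),\,\alpha(\pi*v)].
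\end{equation}
It remains to prove that \eqref{E:A} equals \eqref{E:B}.

\smallskip
{\sf Case} 1: $\pi$ is non-trivial. Let $\mu$ be the minimum of its tail. By (F2),
either $i=r=\mu$, or both $i$ and $r$ exceed $\mu$. Appending an entry larger than
$\mu$ does not affect the left profile, and appending $\mu$ increases $\alpha_\mu$ by
one. Each suffix in \eqref{E:A} appends only entries larger than $r$. Each suffix in
\eqref{E:B} appends exactly one entry $r$ and otherwise larger ones. Hence the
second component of every symbol in \eqref{E:A} and \eqref{E:B} is
$\theta_i\alpha(\pi)$. The first sums now coincide, and the second sums agree because
$U=(1+cz)(T-S)$.

\smallskip
{\sf Case} 2: $\pi=01\cdots i$, so that $N=0$. For $v\in\cS$, the sequence $\pi*v$
is trivial by (F2), and $\alpha(\pi*0v)=(1^i,2)=\theta_i\alpha(\pi*v)$. So the first
sums coincide again.

For the second sums, call $y\in\cT$ \emph{reduced} if it contains $1$ at least
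twice. By (F2), the words $v\in\cT\setminus\cS$ correspond bijectively to the pairs
$(d,y)$ with $d\ge0$ and $y$ reduced. Namely, $v$ consists of the open entries
$1,\dots,d$, followed by $y$ with $d$ added to each entry.

On the other hand, $\langle y,\varepsilon,d\rangle$ lies in $\cU$ exactly when $y$ is
reduced. Indeed, a non-empty $y\in\cT$ starts with $1$, and the only $0$ in
$\delta(y)$ comes from the last $1$ of $y$. For empty $y$, the word
$\langle y,\varepsilon,d\rangle$ starts with $0$ or contains no $0$. By
Lemma~\ref{L:low}, the map $(v,\varepsilon)\mapsto\langle y,\varepsilon,d\rangle$ is
thus a bijection onto $\cU$ that multiplies the weight by $c^\varepsilon$ and adds
$\varepsilon$ blocks.

To compare the left profiles, write $\alpha(\pi*y)=(1^{i+1},g,\eta')$ with $g\ge2$.
Then $\alpha(\pi*v)=(1^{i+1+d},g,\eta')$. In passing from $\pi*y$ to
$\pi*\langle y,\varepsilon,d\rangle$, the last entry $i+1$, which lies in the tail,
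becomes $i$. Nothing before it changes, and everything after it exceeds $i$.
Therefore
\[
\alpha(\pi*\langle y,\varepsilon,d\rangle)=(1^i,2,g-1,\eta')=\theta_i\alpha(\pi*v),
\]
and the second sums agree term by term.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:js} and \ref{T:main}]
By Propositions~\ref{P:left} and~\ref{P:right}, the difference $D:=F-F^*$ satisfies
$D=\cL D$. Define the \emph{level} of a term $a^{n_1}b^{n_2}c^{n_3}[\gamma,\eta]$ to
be $n_1+n_2+n_3+1-\ell(\gamma)$. All terms of $D$ have non-negative level, and $\cL$
raises the level by exactly one. So $D$ has no term of least level, which means
that $F=F^*$.

By Lemma~\ref{L:mark}, for any prescribed values of $\asc$ and $\rep$, there are as
many sequences in $\A_n$ with profiles $(\gamma,\eta)$ as with profiles
$(\eta,\gamma)$. Let $\Phi$ send the $k$-th sequence of the first class, in
lexicographic order, to the $k$-th sequence of the second. This involution proves
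Theorem~\ref{T:main}, and hence Theorem~\ref{T:js}.
\end{proof}

\begin{remark}
Our $\Phi$ comes from an equality of cardinalities. We do not claim that it
coincides with the recursively constructed map of \cite{js}.
\end{remark}

\section{Final remarks}\label{S:final}

Section~\ref{S:low} makes no real use of the fact that only ascent tops carry marks.
If every position is marked, the same double count applies to inversion sequences.

Let $\dist(s):=n-1-\rep(s)$ be the number of distinct non-zero entries of
$s\in\I_n$. We need one published result. Baril and Vajnovszki \cite{bv} constructed
a bijection from the permutations of $\{1,\dots,n\}$ to $\I_n$ that sends the numbers
of descents, descents of the inverse, left-to-right minima, left-to-right maxima
and right-to-left maxima to $\asc$, $\dist$, $\mx$, $\zero$ and $\rmin$,
respectively.

\begin{proof}[Proof of Theorem \ref{T:inv}]
Reflect the graph of a permutation by $(j,k)\mapsto(n+1-k,n+1-j)$. Through the
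bijection of \cite{bv}, this exchanges $\asc$ with $\dist$ and $\mx$ with $\rmin$,
and it fixes $\zero$. So it suffices to show that $\asc$ and $\dist$ can be exchanged
while $\zero$, $\mx$ and $\rmin$ stay fixed.

\smallskip
{\sf Step} 1: marks. Given $s\in\I_n$, choose a set $C\subseteq\{1,\dots,n-1\}$ of
values missing from $s$. Call a position $j\ge2$ closed if $j-1\in C$ and open
otherwise, and relabel the entries as in Lemma~\ref{L:mark}. This produces exactly
once every word that has all positions $j\ge2$ marked and satisfies $s_j\le h_j$.
The maximal entries become the first entry and the open entries with $s_j=h_j$, and
we keep calling them maximal.

Give each position $j\ge2$ the weight $tq$ if it is open and $t(1-q)$ if it is
closed, with an extra factor $u$ at ascent tops. Summing over $C$ gives
$t^{n-1}u^{\asc(s)}q^{\dist(s)}$. In addition, give a factor $\lambda$ to each maximal
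entry that does not end a block. If a maximal entry ends a block, \emph{flag} the
corresponding part of the right profile instead.

Let $G_n(\gamma)$ be the total weight of the marked words of length $n$ with flagged
right profile $\gamma$. Together, $\gamma$ and the exponent of $\lambda$ determine
$\zero$, $\mx$ and $\rmin$. So we must show that $G_n(\gamma)$ is symmetric in $u$
and $q$, which we do by induction on $n-\ell(\gamma)$. The description of the blocks
in (F2) remains valid, with the tail taken after the longest prefix
$01\cdots(p-1)$. Hence, if all parts of $\gamma$ are $1$, only the trivial sequence
can contribute, and its weight is $(tuq)^{n-1}$.

\smallskip
{\sf Step} 2: suffixes. Let $N$-words now have all positions marked and weighted in
this way, with the open tight entries as maximal entries. The proofs of
Lemmas~\ref{L:low} and~\ref{L:count} apply unchanged with $b=tuq$ and $c=tu(1-q)$.
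The factors $\lambda$ are preserved because those proofs never change whether an
entry that does not end a block is open and tight.

Cut a non-trivial marked word as $\pi*v$, as was done for \eqref{E:B}. Either
$v\in\cU$, or $v$ starts with a $0$ that is not an ascent top of $\pi*v$. This $0$
may now be closed or open. Deleting it as in Lemma~\ref{L:count}, we find that the
suffixes have the generating function
\[
E=U+t(1-q)zS+tqzW.
\]
By the proof of Lemma~\ref{L:low}, the flagged blocks of $v$ are its final open
tight entries, and these can be appended or removed freely. So the suffixes with
exactly $d$ flags are counted by $(tuqz)^d(1-bz)E$. Lemma~\ref{L:count} gives
\begin{multline}\label{E:sym}
(1-bz)E=\bigl(1+tu(1-q)z\bigr)\bigl(1+tq(1-u)z\bigr)\,T\\
-(1-tuqz)\bigl(1-t(1-u)(1-q)z\bigr)\,S.
\end{multline}
The coefficients of $T$ and $S$ here are polynomials in $tz$ that are symmetric in
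$u$ and $q$.

\smallskip
{\sf Step} 3: induction. Sum over all prefixes $\pi$ with a given flagged profile
$\eta$. The flagged profile of $\pi*v$ is determined by $\eta$, $\rmin(v)$ and $d$.
Its weight is the product of the weights of $\pi$ and $v$, times $\lambda$ if the
last part of $\eta$ is flagged.

Now $\sum_\pi\wt(\pi)\,[z^k]T$ is the total weight of the marked words whose flagged
profile extends $\eta$ by $k$ parts. The same holds for $S$, with all $k$ parts equal
to $1$. Thus \eqref{E:sym} expresses $G_n(\gamma)$ as a linear combination of values
$G_{n'}(\gamma')$, with coefficients symmetric in $u$ and $q$. Two blocks merge at
the cut, and $t$ and $z$ have equal exponents in these coefficients. Hence
$n'-\ell(\gamma')=n-\ell(\gamma)-1$ in every term, and the induction is complete.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bv}
J.-L. Baril and V. Vajnovszki,
\emph{A permutation code preserving a double Eulerian bistatistic},
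Discrete Appl. Math. \textbf{224} (2017), 9--15.

\bibitem{bcdk}
M. Bousquet-M\'elou, A. Claesson, M. Dukes and S. Kitaev,
\emph{$(2+2)$-free posets, ascent sequences and pattern avoiding permutations},
J. Combin. Theory Ser. A \textbf{117} (2010), 884--909.

\bibitem{fjlyz}
S. Fu, E. Y. Jin, Z. Lin, S. H. F. Yan and R. D. P. Zhou,
\emph{A new decomposition of ascent sequences and Euler--Stirling statistics},
J. Combin. Theory Ser. A \textbf{170} (2020), 105141; arXiv:1909.07277.

\bibitem{jin}
E. Y. Jin,
\emph{Symmetric generating functions and Euler--Stirling statistics on permutations},
arXiv:2210.08789.

\bibitem{js}
E. Y. Jin and M. J. Schlosser,
\emph{Proof of a bi-symmetric septuple equidistribution on ascent sequences},
Combinatorial Theory \textbf{3} (2023); arXiv:2010.01435.

\bibitem{kr}
S. Kitaev and J. Remmel,
\emph{$p$-Ascent sequences}, arXiv:1503.00914.

\end{thebibliography}

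\end{document}
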